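\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title{A short proof of the realisation count for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dewar, Nixon and Smith recently showed that, asymptotically almost surely, every graph of minimum degree at least $d$ in the Erd\H{o}s--R\'enyi process on $n$ vertices has real and complex $d$-dimensional realisation number $2^{n-t}$, where $t$ is the number of vertices in its $(d+1)$-core.
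We give a short proof of this theorem that needs no rigidity theory.
It consists of two union bounds and some linear algebra, and it handles real and complex realisations together.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $d\geq 1$ and let $\FF\in\{\RR,\CC\}$.
A \emph{realisation} of a finite simple graph $G=(V,E)$ in $\FF^d$ is a map $\bp\colon V\to\FF^d$.
For $x,y\in\FF^d$ we write $x\cdot y=\sum_i x_iy_i$ and $\|x\|^2=x\cdot x$, with no complex conjugation.
Realisations $\bp$ and $\bq$ are \emph{equivalent} if
\begin{equation}\label{eq:length}
    \|\bp(v)-\bp(w)\|^2=\|\bq(v)-\bq(w)\|^2
\end{equation}
for every edge $vw$.
They are \emph{congruent} if they differ by an \emph{isometry} of $\FF^d$, that is, a map $x\mapsto Ax+b$ with coefficients in $\FF$ and $A^\top A=I$.
Let $c_d(G,\bp)$ count the congruence classes of complex realisations equivalent to $\bp$.
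When $\bp$ is real, let $r_d(G,\bp)$ be the corresponding count over $\RR$.

A realisation is \emph{generic} if its coordinates are algebraically independent over $\QQ$.
Restricting to such realisations gives two invariants of the graph.
\begin{enumerate}
    \item The \emph{real $d$-realisation number} $r_d(G)$ is the maximum of $r_d(G,\bp)$ over generic real $\bp$.
    \item The \emph{complex $d$-realisation number} $c_d(G)$ is the value that $c_d(G,\bp)$ takes at every generic $\bp$, real or complex.
\end{enumerate}
The graph is \emph{$d$-rigid} when $r_d(G)$ is finite and \emph{globally $d$-rigid} when $r_d(G)=1$.

These numbers are hard to compute for a given graph, but they behave simply for a random one.
Let $\omega$ be a uniformly random ordering of the edges of the complete graph on $[n]$, and let $G(n,M,\omega)$ be the graph on $[n]$ formed by the first $M$ edges.
The sequence of these graphs, for $0\le M\le\binom n2$, is the \emph{Erd\H{o}s--R\'enyi random graph process}.
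An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.
Along the process, both kinds of rigidity are governed by the minimum degree $\delta(G)$.

\begin{theorem}[Lew, Nevo, Peled and Raz~\cite{LNPR}]\label{thm:lnpr}
    A.a.s., the $d$-rigid graphs in the process are those with $\delta(G)\geq d$, and the globally $d$-rigid graphs are those with $\delta(G)\geq d+1$.
\end{theorem}

Dewar, Nixon and Smith refined this to an exact count.
Recall that the \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$.

\begin{theorem}[Dewar, Nixon and Smith~\cite{DNS}]\label{thm:main}
    Fix $d\geq 1$. A.a.s., every graph $G=G(n,M,\omega)$ with $0\le M\le\binom n2$ satisfies
    \begin{equation*}
        c_d(G)=r_d(G)=
        \begin{cases}
            2^{n-t} &\text{if $\delta(G)\geq d$,}\\
            \infty &\text{if $\delta(G)<d$,}
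        \end{cases}
    \end{equation*}
    where $t$ is the number of vertices in the $(d+1)$-core of $G$.
\end{theorem}

The proof in \cite{DNS} shows that the $(d+1)$-core is globally $d$-rigid.
It combines Vill\'anyi's theorem on $d(d+1)$-connected graphs \cite{Vil}, the theory of weakly globally linked pairs \cite{JV}, a process version of {\L}uczak's results on cores \cite{Luc} and an expansion property from \cite{LNPR}.
The passage from real to complex global rigidity rests on a theorem of Gortler and Thurston \cite{GT}.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these results.
We take a realisation $\bq$ equivalent to a generic real $\bp$ and show directly that, after an isometry, $\bq$ differs from $\bp$ only at vertices of degree $d$.
Apart from standard inequalities, we quote only Cayley's formula and the classical threshold for the minimum degree.
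Theorem~\ref{thm:lnpr} is not used, and follows as a special case.

\subsection{Origins of the argument}

The plan of first controlling a linear number of vertices and then reaching the others by expansion is that of Lew, Nevo, Peled and Raz \cite{LNPR}, and Lemma~\ref{lem:loose} is a variant of their first moment calculation.
Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} applied this plan directly to pairs of equivalent realisations on the line.

The closest work in method is that of Benjamini and Tzalik \cite{BT}.
They show that a fixed, suitably non-degenerate configuration in $\RR^d$ is a.a.s.\ determined by its distances along the edges of $G(n,C\log n/n)$, for a suitable constant $C>1$.
They bound the VC-dimension of the graphs of pairs on which two configurations disagree, and deduce from the $\varepsilon$-net theorem that equivalent configurations agree on almost all pairs.
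They then align the configurations by an isometry and finish by trilateration.
Their theorem does not cover complex realisations or the part of the process where $t<n$, but our proof has the same outline.
The simplification here is that agreement on \emph{any} fixed positive proportion of the pairs is enough (Lemma~\ref{lem:align}), so a plain union bound can replace the $\varepsilon$-net theorem.

That union bound is taken over zero patterns of polynomials, which were counted by R\'onyai, Babai and Ganapathy \cite{RBG}.
Their count has been applied to random graphs in this way for other problems; see for example \cite{Dvir,GRW}.
The use of quadrics in Lemma~\ref{lem:align} is familiar from the work of Bolker and Roth \cite{BR} on bipartite frameworks and of Connelly \cite{Con} on global rigidity.

\subsection{Layout of paper}

Section~\ref{sec:prelims} collects elementary facts about random graphs, generic realisations and zero patterns.
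Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelims}

From now on all graphs have vertex set $[n]$, and $n$ is large in terms of $d$.
Logarithms are natural, and implied constants depend only on $d$.

\subsection{Random graphs}

Let $G(n,p)$ be the random graph in which each pair is an edge independently with probability $p$.

\begin{theorem}[Erd\H{o}s and R\'enyi~\cite{ER}; see also \cite{FK}]\label{thm:er}
    Fix $k\geq1$ and write $np=\log n+(k-1)\log\log n+a_n$.
    If $a_n\to\infty$ then a.a.s.\ $\delta(G(n,p))\geq k$, and if $a_n\to-\infty$ then a.a.s.\ $\delta(G(n,p))<k$.
\end{theorem}

We generate $\omega$ by giving the pairs independent uniform labels in $[0,1]$ and sorting them by label.
Set
\[
    \theta=\frac{0.9\log n}{n},
\]
and let $G_-$ and $G_+$ consist of the pairs with label at most $\theta$ and at most $2\theta$ respectively.
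These graphs are distributed as $G(n,\theta)$ and $G(n,2\theta)$.
Both occur in the process, so each is comparable under inclusion with every $G(n,M,\omega)$.

\begin{lemma}\label{lem:basic}
    The following hold a.a.s.
    \begin{enumerate}[label=(\roman*)]
        \item $\delta(G_-)=0$ and $\delta(G_+)>d$. In particular, every graph in the process with minimum degree at least $d$ contains $G_-$.
        \item $G_-$ has at least $\frac13n\log n$ edges and at most $n/2$ vertices of degree at most $d$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Part (i) follows from Theorem~\ref{thm:er}.
    The number of edges of $G_-$ is binomial with mean $0.45(n-1)\log n$, so Chebyshev's inequality gives the first half of (ii).
    Each degree is binomial with mean tending to infinity, so the expected number of vertices of degree at most $d$ is $o(n)$. Markov's inequality gives the second half.
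\end{proof}

\subsection{Generic realisations}

We use only two properties of a generic real realisation $\bp$.
\begin{enumerate}[label=(G\arabic*)]
    \item\label{G1} Any $d+1$ of the points $\bp(v)$ are affinely independent.
    \item\label{G2} No non-zero complex polynomial of degree at most $2$ vanishes at $\binom{d+2}{2}$ of the points $\bp(v)$.
\end{enumerate}
To verify them, evaluate the monomials of degree at most $1$ (respectively $2$) at the chosen points.
This gives a square matrix whose determinant is an integer polynomial in the coordinates.
The polynomial is not identically zero, because the monomials are linearly independent functions, and so it does not vanish at $\bp$.

The next lemma lists the positions available to one vertex when its neighbours are held in place.

\begin{lemma}\label{lem:spheres}
    Let $\bp$ be a generic real realisation, let $v\in[n]$ and $U\subseteq[n]\setminus\{v\}$, and set
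    \[
        X=\big\{x\in\CC^d:\|x-\bp(u)\|^2=\|\bp(v)-\bp(u)\|^2\text{ for all }u\in U\big\}.
    \]
    \begin{enumerate}[label=(\roman*)]
        \item If $|U|>d$ then $X=\{\bp(v)\}$.
        \item If $|U|=d$ then $X$ has exactly two points, both real.
        \item If $|U|<d$ then $X$ contains infinitely many real points.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We may assume $U\neq\emptyset$.
    By \ref{G1}, the affine span of $\bp(U)$ has dimension $k=\min\{|U|-1,d\}$.
    Apply a real isometry so that this span is $\RR^k\times\{0\}$ and some point of $\bp(U)$ is the origin.
    Write $y=\bp(v)$.
    The equations defining $X$ become $\|x\|^2=\|y\|^2$ and $x\cdot\bp(u)=y\cdot\bp(u)$ for $u\in U$.
    Splitting vectors as $x=(x',x'')\in\CC^k\times\CC^{d-k}$, they say that $x'=y'$ and $\|x''\|^2=\|y''\|^2$.
    This proves (i).
    If $|U|\le d$ then $y''\neq0$ by \ref{G1}.
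    Hence the solutions are $x''=\pm y''$ when $k=d-1$, and they include a real circle when $k\leq d-2$.
\end{proof}

\subsection{Zero patterns}

We need a crude form of the bound in \cite{RBG}, and include their proof.

\begin{lemma}[R\'onyai, Babai and Ganapathy~\cite{RBG}]\label{lem:rbg}
    Let $f_1,\ldots,f_m$ be complex polynomials of degree at most $2$ in $N$ variables.
    As $x$ ranges over $\CC^N$, the set $\{i:f_i(x)\neq0\}$ takes at most $(2m+1)^N$ values.
\end{lemma}

\begin{proof}
    For each set $I$ that occurs, choose a point $x_I$ producing it and put $g_I=\prod_{i\in I}f_i$.
    Then $g_I(x_J)\neq0$ if and only if $I\subseteq J$.
    When the sets are listed in order of size, the matrix $(g_I(x_J))$ is therefore triangular with non-zero diagonal, so the $g_I$ are linearly independent.
    They have degree at most $2m$, and there are at most $(2m+1)^N$ monomials of degree at most $2m$.
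\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix the constants $\alpha=e^{-13d}$ and $\beta=\alpha^{d+2}$.
Let $G$ be a graph in the process with $\delta(G)\geq d$, and let $\bq$ be equivalent to a generic real realisation $\bp$ of $G$.
There are three steps.
\begin{enumerate}
    \item Equation \eqref{eq:length} holds for at least $\alpha\binom n2$ pairs (Lemma~\ref{lem:dense}).
    \item Hence, after an isometry, $\bq$ coincides with $\bp$ on at least $\beta n$ vertices (Lemma~\ref{lem:align}).
    \item Each vertex at which $\bq$ and $\bp$ differ has at most $d$ neighbours at which they coincide. This forces all such vertices to have degree $d$ (Lemma~\ref{lem:loose}), and each of them then has two possible positions.
\end{enumerate}

\subsection{Agreement graphs}

For $\bp,\bq\colon[n]\to\CC^d$, the \emph{agreement graph} $H(\bp,\bq)$ has as its edges all pairs $vw$ that satisfy \eqref{eq:length}.
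Thus $\bp$ and $\bq$ are equivalent realisations of $G$ exactly when $G\subseteq H(\bp,\bq)$.

\begin{lemma}\label{lem:dense}
    A.a.s., every agreement graph that contains $G_-$ has at least $\alpha\binom n2$ edges.
\end{lemma}

\begin{proof}
    An agreement graph records which of $\binom n2$ quadratic polynomials vanish at the point $(\bp,\bq)\in\CC^{2dn}$.
    By Lemma~\ref{lem:rbg} there are at most $n^{4dn}$ agreement graphs.
    Let $m=\lceil\frac13n\log n\rceil$.
    A fixed graph with fewer than $\alpha\binom n2$ edges contains $G(n,m,\omega)$ with probability at most $\alpha^m\le n^{-13dn/3}$.
    By the union bound, a.a.s.\ no agreement graph this sparse contains $G(n,m,\omega)$.
    Finally, $G(n,m,\omega)\subseteq G_-$ a.a.s.\ by Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{lemma}\label{lem:align}
    Let $\bp$ be a generic real realisation and let $\bq$ be a complex realisation such that $H(\bp,\bq)$ has at least $\alpha\binom n2$ edges.
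    Then there is an isometry $\varphi$ of $\CC^d$ with $\varphi(\bq(v))=\bp(v)$ for at least $\beta n$ vertices $v$.
    If $\bq$ is real then so is $\varphi$.
\end{lemma}

\begin{proof}
    Write $H=H(\bp,\bq)$.
    By convexity, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, the average number of common neighbours in $H$ of a set of $d+1$ vertices is
    \[
        \binom{n}{d+1}^{-1}\sum_{v}\binom{\deg_H(v)}{d+1}\geq\big(\alpha^{d+1}-o(1)\big)n\geq\beta n.
    \]
    So there are distinct vertices $u_0,\ldots,u_d$ whose common neighbourhood $C$ has size at least $\beta n\geq\binom{d+2}{2}$.

    For $v\in C$, subtract equation \eqref{eq:length} for $vu_0$ from the one for $vu_i$. This gives
    \[
        \big(\bp(u_i)-\bp(u_0)\big)\cdot\bp(v)=\big(\bq(u_i)-\bq(u_0)\big)\cdot\bq(v)+\gamma_i\qquad(1\le i\le d),
    \]
    where $\gamma_i$ does not depend on $v$.
    The vectors $\bp(u_i)-\bp(u_0)$ form a basis by \ref{G1}, so we can solve for $\bp(v)$.
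    We obtain an affine map $\varphi$ of $\CC^d$, real if $\bq$ is real, with $\bp(v)=\varphi(\bq(v))$ for all $v\in C$.
    Its image contains $d+1$ affinely independent points, so it has an inverse $x\mapsto Ax+b$.

    Now equation \eqref{eq:length} for the pairs $vu_0$ says that the polynomial
    \[
        \|Ax+b-\bq(u_0)\|^2-\|x-\bp(u_0)\|^2
    \]
    vanishes at $x=\bp(v)$ for every $v\in C$.
    By \ref{G2} it is the zero polynomial.
    Its quadratic part is $x^\top(A^\top A-I)x$, so $A^\top A=I$ and $\varphi$ is an isometry.
\end{proof}

\subsection{Loose sets}

Call a vertex set $B$ \emph{loose} in a graph if $|B|\le(1-\beta)n$ and every vertex of $B$ has at most $d$ neighbours outside $B$.
A loose set remains loose when edges are deleted.

\begin{lemma}\label{lem:loose}
    A.a.s., in every graph of the process that contains $G_-$, every loose set is independent and so consists of vertices of degree at most $d$.
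\end{lemma}

\begin{proof}
    We first show that a.a.s.\ no set of two or more vertices is both loose in $G_-$ and connected in $G_+$.
    Fix a set $B$ of size $k$, where $2\le k\le(1-\beta)n$.
    A given vertex of $B$ has at most $d$ neighbours outside $B$ in $G_-$ with probability at most
    \[
        \rho_k:=\sum_{j=0}^d(n\theta)^j(1-\theta)^{n-k-d}=O(\log^d n)\cdot n^{-0.9(n-k)/n}.
    \]
    By Cayley's formula, $G_+[B]$ is connected with probability at most $k^{k-2}(2\theta)^{k-1}$.
    These $k+1$ events involve disjoint sets of labels, so they are independent.
    The expected number of offending sets of size $k$ is therefore at most
    \[
        \binom nk k^{k-2}(2\theta)^{k-1}\rho_k^k\le\frac{1}{2\theta}\,(2en\theta\rho_k)^k\le n^{1-0.8k(n-k)/n}.
    \]
    In the last step the logarithmic factors are absorbed by $n^{0.1(n-k)/n}\geq n^{0.1\beta}$.
    The bound is $O(n^{-0.6})$ for $k=2$.
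    For every other $k$ in the range we have $k(n-k)\geq3(n-3)$, so the bound is $O(n^{-1.4})$.
    The sum over $k$ tends to $0$, as claimed.

    Assume that this property and Lemma~\ref{lem:basic}(i) hold, and let $B$ be loose in a graph $G\supseteq G_-$ of the process.
    Suppose first that $G\subseteq G_+$.
    The vertex set of any component of $G[B]$ is loose in $G$, hence in $G_-$, and it is connected in $G_+$.
    So it is a single vertex, and $B$ is independent.
    If instead $G\supseteq G_+$, then $B$ is loose in $G_+$.
    By the first case its vertices have degree at most $d$ in $G_+$, so $B$ is empty.
\end{proof}

\subsection{Counting the realisations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Assume the conclusions of Lemmas~\ref{lem:basic}, \ref{lem:dense} and \ref{lem:loose}, which hold a.a.s.
    Let $G$ be any graph in the process and $\bp$ any generic real realisation.
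    It suffices to show that $c_d(G,\bp)$ and $r_d(G,\bp)$ both take the stated value.
    An affine map fixing $d+1$ affinely independent points is the identity, so \ref{G1} gives the following observation:
    \begin{itemize}
        \item[$(*)$] distinct realisations that coincide with $\bp$ on the same $d+1$ vertices are not congruent, even over $\CC$.
    \end{itemize}

    If some vertex has degree less than $d$, then by Lemma~\ref{lem:spheres}(iii) moving that vertex alone gives infinitely many real realisations equivalent to $\bp$.
    By $(*)$, both counts are infinite.

    Now suppose $\delta(G)\geq d$, so that $G\supseteq G_-$.
    Let $D$ be the set of vertices of degree exactly $d$ in $G$.
    Then $|D|\le n/2$ by Lemma~\ref{lem:basic}(ii), so $D$ is loose.
    By Lemma~\ref{lem:loose}, $D$ is independent and contains every loose set.
    In particular, for $v\notin D$ the set $D\cup\{v\}$ is not loose, which means that $v$ has at least $d+1$ neighbours outside $D$.
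    Hence $G-D$ is the $(d+1)$-core, and $|D|=n-t$.

    Let $\mathcal Q$ be the set of complex realisations that are equivalent to $\bp$ and coincide with $\bp$ outside $D$.
    Since $D$ is independent, its vertices can be placed separately, and by Lemma~\ref{lem:spheres}(ii) each has exactly two positions, both real.
    So $\mathcal Q$ consists of $2^{n-t}$ real realisations, and by $(*)$ no two of them are congruent.

    Finally, let $\bq$ be any complex realisation equivalent to $\bp$, so that $G_-\subseteq G\subseteq H(\bp,\bq)$.
    By Lemmas~\ref{lem:dense} and \ref{lem:align} there is an isometry $\varphi$, real if $\bq$ is real, for which
    \[
        B=\{v:\varphi(\bq(v))\neq\bp(v)\}
    \]
    has at most $(1-\beta)n$ elements.
    As $\varphi\circ\bq$ is equivalent to $\bp$, Lemma~\ref{lem:spheres}(i) shows that no vertex of $B$ has more than $d$ neighbours outside $B$.
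    Thus $B$ is loose, so $B\subseteq D$ and $\varphi\circ\bq\in\mathcal Q$.
    Therefore $\mathcal Q$ contains exactly one member of each congruence class of realisations equivalent to $\bp$, over $\CC$ and over $\RR$.
    This gives $c_d(G,\bp)=r_d(G,\bp)=2^{n-t}$.
\end{proof}

\begin{remark}
    The events assumed in the proof do not depend on $\bp$, and genericity enters only through \ref{G1} and \ref{G2}.
    So a.a.s.\ the formula of Theorem~\ref{thm:main} gives $c_d(G,\bp)$ and $r_d(G,\bp)$ simultaneously for all graphs in the process and all real $\bp$ with these two properties.
\end{remark}

\end{document}
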